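\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\overline{\F}_q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

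\begin{document}

\title[Non-vanishing of all odd symmetric powers]{Simultaneous non-vanishing of all odd symmetric power $L$-functions of elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for almost all quadratic twists, without split multiplicative places, of a non-isotrivial elliptic curve over $\F_q(t)$, every odd symmetric power $L$-function is non-zero at the central point, in the limit of a large constant field. Tate's conjecture for all fibre powers of these twists follows. The proof combines the mod $\ell$ representation theory of $\GL_2(\F_\ell)$ with a monodromy computation which is uniform in $\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\geq 5$ be a prime and $q$ be a power of $p$ with $q\equiv 1 \pmod{24}$, for example any even power. Let $E$ be an elliptic curve over $\F_q(t)$ with non-constant $j$-invariant, and let $Z\subset\PP^1$ consist of $\infty$ and the places of bad reduction. Fix an even integer $n\geq4$, and let $X$ be the variety over $\F_q$ of squarefree polynomials of degree $n$ having no zero in $Z$. It has dimension $n+1$.

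If $Q$ is a power of $q$ and $d\in X(\F_Q)$, we write $E_d$ for the quadratic twist of $E$ by $d$ over $\F_Q(t)$. For odd $k\geq1$, we normalize its $k$-th symmetric power $L$-function by
\[L(\Sym^kE_d,s)=L_k\big(E_d,Q^{(k+1)/2-s}\big).\]
Then $L_k(E_d,T)$ is a polynomial, its degree grows linearly with $k$, its zeros lie on the unit circle, and $T=1$ is the central point.

One expects a typical twist to have no central zeros other than those forced by the functional equations. We study this expectation for \emph{all $k$ at once}. The problem goes back to Sarnak \cite{Sa}, who showed that Chebyshev's bias for the signs of Frobenius traces involves the zeros of every symmetric power; numerical data over $\Q$ are given in \cite{MW}. Only odd $k$ need be considered, since twisting does not change the even powers.

Let $X^0(\F_Q)$ be the set of $d\in X(\F_Q)$ such that $E_d$ has no place of split multiplicative reduction. For these twists all the signs are $+1$. If $E$ has $m_E$ geometric multiplicative fibres, then $X^0(\F_Q)$ has at least $(2^{-m_E}+o(1))Q^{n+1}$ elements (Lemma \ref{lemma-density}). Our main result is as follows.

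\begin{theorem}\label{theorem-main}
Let $Q$ tend to infinity through powers of $q$.

(i) For all but $o(Q^{n+1})$ elements $d\in X^0(\F_Q)$, we have
\[L_k(E_d,1)\neq0\quad\text{for every odd } k\geq 1.\]

(ii) Assume that $E$ has no place of multiplicative reduction. Then for all but $o(Q^{n+1})$ elements $d\in X(\F_Q)$, none of the polynomials $L_k(E_d,T)$, $k$ odd, vanishes at any root of unity.
\end{theorem}

Every $E$ has a quadratic twist satisfying the assumption of (ii). For instance, (ii) applies to the curves $t(t-1)d(t)y^2=x(x-1)(x-t)$ with $d$ quartic.

Let $\cA_{d,m}$ be the $m$-fold fibre power of the elliptic scheme defined by $E_d$ over the complement of $Z\cup\{d=0\}$. It is a smooth variety of dimension $m+1$ over $\F_Q$.

\begin{corollary}\label{corollary-intro}
For all but $o(Q^{n+1})$ elements $d\in X^0(\F_Q)$, Tate's conjecture holds for $\cA_{d,m}$ for every $m$ and in every codimension. If $E$ has no multiplicative place, we may require this over all finite extensions of $\F_Q$.
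\end{corollary}

The precise statement is Theorem \ref{theorem-Tate}. For powers of constant curves with complex multiplication, see the work of Broe \cite{Br}.

Let us recall what was known. Katz \cite{Ka02} used large monodromy to determine the analytic rank of almost all twists of one fixed $L$-function as $Q\to\infty$. Kowalski \cite{Ko} and Hall \cite{Ha} made this quantitative for $k=1$, and Ellenberg and Landesman \cite{EL} treated Selmer groups with the degree of the twist growing first. The closest result to ours is due to Cha, Fiorilli and Jouve \cite[Thm. 2.3]{CFJ}. For a fixed $k_0$, for $E$ with a multiplicative fibre, and for $p$ large in terms of $k_0$ and $n$, they show that the zeros of the $L_k(E_d,T)$ with $k\leq k_0$ odd satisfy only the trivial multiplicative relations, for almost all $d$. They point out in \cite[\S1.2]{CFJ} that treating all symmetric powers together lies outside the scope of their method. Indeed, their saving tends to zero as $k_0$ grows, so it gives nothing when $k$ is large compared with $Q$.

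Theorem \ref{theorem-main} settles this problem for central zeros of the twists in $X^0(\F_Q)$, and in case (ii) for all relations involving a single zero. We do not prove the independence of several zeros. Nor do we treat twists with split multiplicative places (see Remark \ref{remark-split}), or fixed $Q$ and growing $n$.

\medskip

We now explain the proof. Let $\ell\neq p$ be a prime. Modulo $\ell$, every odd symmetric power is built from the $(\ell-1)/2$ irreducible representations
\[\Sym^a\F_\ell^2,\qquad a=1,3,\dots,\ell-2\]
of $\GL_2(\F_\ell)$ and their twists. This reduction of all weights to finitely many is familiar for modular forms, see \cite{Jo,AS}. Hence, for suitable $\ell$, if the $(\ell-1)/2$ values $L_a(E_d,1)$ are units at $\ell$, then no $L_k(E_d,1)$ vanishes.

Each of these values should be divisible by $\ell$ with probability about $1/\ell$. If the events are independent, then one prime $\ell$ proves the non-vanishing for all $k$ with a probability which is bounded below \emph{independently of $\ell$}. Using more and more primes then gives density one.

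The independence comes from Theorem \ref{theorem-monodromy}: the joint monodromy group, for all the pairs $(\ell,a)$, contains a product of groups $\Omega(H)$. Here $n$ is fixed and $a$ is as large as $\ell-2$. Hall's criterion \cite[Thm. 3.1]{Ha} asks for a reflection, and higher symmetric powers do not supply one. We use instead Dehn twists to fill out two opposite unipotent radicals, in the manner of Venkataramana \cite{Ve} and Grunewald--Larsen--Lubotzky--Malestein \cite{GLLM}.

\subsubsection*{Notation} The data $q,E,n$ are fixed throughout. The letters $k,a$ denote odd positive integers, and $\Fr$ denotes geometric Frobenius. If $v$ is a place of $\F_Q(t)$, we put $Q_v=Q^{\deg v}$. We write $|Z|$ for the number of geometric points of $Z$.

\section{Finite orthogonal groups}\label{section-orthogonal}

Let $\ell\geq5$ be a prime and $H$ be a non-degenerate quadratic space over $\F_\ell$ of dimension at least $8$. Let $\Omega(H)\subset\OO(H)$ be the common kernel of the determinant and the spinor norm.

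\subsection{Eigenvalues}

\begin{lemma}\label{lemma-Witt}
The groups $\Omega(H)$ and $\OO(H)$ have the same orbits on non-zero vectors, and on ordered pairs of linearly independent vectors. These orbits are classified by their Gram matrices.
\end{lemma}
\begin{proof}
The last assertion is Witt's theorem. Two vectors lie in a non-degenerate subspace of dimension at most $4$. Its orthogonal complement has dimension at least $4$, so it contains vectors whose norms lie in either square class. The reflections in these vectors fix the given pair and generate $\OO(H)/\Omega(H)$.
\end{proof}

\begin{proposition}\label{proposition-eigenvalue}
Let $C$ be a coset of $\Omega(H)$ in $\OO(H)$ on which $\det(-g)=1$.

(i) The proportion of $g\in C$ having the eigenvalue $1$ is at most $2/\ell$.

(ii) If $\dim H$ is even, the same holds for any given eigenvalue $\zeta\in\F_\ell^\times$.
\end{proposition}
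\begin{proof}
Let $O$ be one of the orbits in Lemma \ref{lemma-Witt}. For any $x,x'\in O$, the proportion of $g\in C$ with $gx=x'$ is $1/|O|$.

(i) It follows that an element of $C$ fixes on average one point of each orbit. There are at most $\ell^3$ orbits of independent pairs. Every $g\in\OO(H)$ satisfies $\det g=(-1)^{\rank(g-1)}$, so $\ker(g-1)$ has even dimension when $g\in C$. If this kernel is non-zero, then $g$ fixes at least $(\ell^2-1)(\ell^2-\ell)$ independent pairs. The proportion of such $g$ is therefore at most
\[\frac{\ell^3}{(\ell^2-1)(\ell^2-\ell)}\leq\frac2\ell.\]

(ii) For $\zeta=-1$, apply (i) to the coset $-C$. If $\zeta\neq\pm1$, an eigenvector for $\zeta$ is isotropic. The non-zero isotropic vectors form one orbit, so the average number of $x\neq0$ with $gx=\zeta x$ is $1$. This number is either $0$ or at least $\ell-1$, which gives the bound $1/(\ell-1)$.
\end{proof}

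\subsection{Generation} Let $A\subset H$ be a non-zero totally isotropic subspace with $A^\perp\neq A$. Let $U(A)$ be the group of isometries which preserve the filtration $A\subset A^\perp\subset H$ and act trivially on its three graded pieces. It is the unipotent radical of the stabilizer of $A$. The map $g\mapsto g-1$ induces a surjective homomorphism
\[\theta:U(A)\longrightarrow\Hom(H/A^\perp,A^\perp/A)\]
with kernel isomorphic to $\wedge^2A$. This kernel is the commutator subgroup. Indeed, identify the target with $A\otimes(A^\perp/A)$ and choose $h\in A^\perp/A$ with $(h,h)\neq0$. The commutator of lifts of $\alpha\otimes h$ and $\beta\otimes h$ is then a non-zero multiple of $\alpha\wedge\beta$.

\begin{lemma}\label{lemma-generation}
Let $(H_i,A_i)_{i\in I}$ be a finite family of pairs as above, over possibly different prime fields. Let $U=\prod_iU(A_i)$, and let $G$ be a subgroup of $\prod_i\OO(H_i)$. Assume that
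\begin{enumerate}
\item[(i)] $\theta(G\cap U)=\theta(U)$;
\item[(ii)] for some $g\in G$, the pairing between $A_i$ and $gA_i$ is perfect for all $i$.
\end{enumerate}
Then $G$ contains $\prod_i\Omega(H_i)$.
\end{lemma}
\begin{proof}
The group $U$ is nilpotent, and $G\cap U$ surjects onto its abelianization. Hence $G$ contains $U$ and $gUg^{-1}$. In particular it contains $U(A_i)$ and $U(gA_i)$ for each $i$ separately. These are the unipotent radicals of two opposite proper parabolic subgroups of the almost simple group $\SO(H_i)$. By \cite[Prop. 6.2]{BT} they generate the subgroup generated by all unipotent elements, which is $\Omega(H_i)$.
\end{proof}

\section{Symmetric powers modulo $\ell$}\label{section-congruence}

For a prime $\ell\neq p$, let $V$ be the first $\ell$-adic cohomology group of $E$, and $\overline V$ be the first cohomology group with coefficients in $\F_\ell$. Thus $\det\overline V=\F_\ell(-1)$. Let $d\in X(\F_Q)$ and let $\chi_d$ be the associated quadratic character. It is ramified exactly at the zeros of $d$, because $n$ is even. Put
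\[M_k=\Sym^kV\big(\tfrac{k+1}2\big)\otimes\chi_d,\qquad U_d=\PP^1\setminus(Z\cup\{d=0\}),\]
and let $j:U_d\to\PP^1$ be the inclusion. We have
\[L_k(E_d,T)=\prod_v\det\big(1-T^{\deg v}\Fr_v\mid M_k^{I_v}\big)^{-1}=\det\big(1-T\,\Fr\mid H^1(\PP^1_{\Fb},j_*M_k)\big).\]
By the theorems of Grothendieck and Deligne, this is an element of $\Z[1/p][T]$ which does not depend on $\ell$. Its leading coefficient is the sign $\varepsilon_k(E_d)=\pm1$ of the functional equation; see \cite[Thm. 1.1]{CFJ}.

\subsection{Local factors and signs} Since $p\geq5$, all ramification is tame. Each place $v$ of $\F_Q(t)$ is of one of the following types for $E_d$.
\begin{enumerate}
\item[(I)] Potentially good: inertia acts through a cyclic group of order dividing $12$.
\item[(II)] Additive and potentially multiplicative: a generator of tame inertia has $-1$ as its only eigenvalue on $V\otimes\chi_d$, hence also on $M_k$.
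\item[(III)] Multiplicative: inertia acts unipotently, and the inverse of the local factor is $1-a_vQ_v^{-(k+1)/2}T^{\deg v}$. Here $a_v=1$ in the split case and $a_v=-1$ otherwise.
\end{enumerate}

\begin{lemma}\label{lemma-sign}
We have $\varepsilon_k(E_d)=\prod_{v\text{ of type (III)}}(-a_v)$. In particular $\varepsilon_k(E_d)=1$ if $d\in X^0(\F_Q)$.
\end{lemma}
\begin{proof}
The sign is the product of the local root numbers \cite{De73}. We compute them with the usual formulae, see \cite{Ro}. Let $\sigma$ be the Frobenius-semisimple Weil--Deligne representation of $E_d$ at $v$, normalized to have trivial determinant.

In case (I), Frobenius centralizes the image of inertia, as $Q_v\equiv1\pmod{12}$. So $\sigma=\psi\oplus\psi^{-1}$ for a character $\psi$, and $\Sym^k\sigma$ is the sum of the $\psi^i\oplus\psi^{-i}$ for $i=1,3,\dots,k$. Its root number is $\prod_i\psi^i(-1)$. This equals $1$, because $\psi^{12}$ is unramified and $-1$ is the twelfth power of a unit.

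In the other cases, $\Sym^k\sigma$ is the special representation of dimension $k+1$ twisted by a character $\xi$ with $\xi^2=1$. In case (II), $\xi$ is ramified and the root number is $\xi(-1)^{(k+1)/2}=1$. In case (III), $\xi$ is unramified and the root number is $(-a_v)^k=-a_v$.
\end{proof}

\subsection{Congruences}

\begin{definition}\label{definition-good}
A prime $\ell\geq5$ is \emph{good} if $\ell\neq p$, if $\ell$ divides the order of no pole of the $j$-invariant of $E$, and if the geometric monodromy group of $\overline V$ is $\SL_2(\F_\ell)$.
\end{definition}

All but finitely many primes are good, by Igusa's theorem (see \cite[Thm. 1.1]{CH}). Note that this forces $|Z|\geq3$. For good $\ell$ and odd $a\leq\ell-2$, put
\[W_{\ell,a}=\Sym^a\overline V\big(\tfrac{a+1}2\big),\qquad H_{\ell,a}(d)=H^1\big(\PP^1_{\Fb},j_*(W_{\ell,a}\otimes\chi_d)\big).\]
As representations of the geometric fundamental group of $\PP^1\setminus Z$, the $W_{\ell,a}$ are absolutely irreducible and pairwise non-isomorphic. Each carries a perfect alternating pairing with values in $\F_\ell(1)$. The space $H_{\ell,a}(d)$ is the image of $H^1_c$ in $H^1$ on $U_d$. So Poincar\'e duality makes it a non-degenerate quadratic space, on which $\Fr$ acts as an isometry.

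\begin{lemma}\label{lemma-dimension}
We have $n(a+1)\leq\dim H_{\ell,a}(d)\leq(n+|Z|)(a+1)$. The dimension is even if $E$ has no multiplicative place.
\end{lemma}
\begin{proof}
Write $W=W_{\ell,a}$. The sheaves $j_*W$ and $j_*(W\otimes\chi_d)$ have cohomology only in degree $1$, by irreducibility. The Euler characteristic formula gives
\[\dim H_{\ell,a}(d)-n(a+1)=\sum_{z\in Z(\Fb)}\dim(W/W^{I_z})-2(a+1)=\dim H^1(\PP^1_{\Fb},j_*W),\]
whence the bounds. At a point of type (I), the subspace $W^{I_z}$ is non-degenerate for the alternating form. At a point of type (II) it is zero. This proves the last assertion.
\end{proof}

Let $L_k^\flat$ be the Euler product with the multiplicative places removed, that is,
\begin{equation}\label{equation-flat}
L^\flat_k(E_d,T)=L_k(E_d,T)\prod_{v\text{ of type (III)}}\big(1-a_vQ_v^{-(k+1)/2}T^{\deg v}\big).
\end{equation}

\begin{proposition}\label{proposition-congruence}
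Let $\ell$ be good and $d\in X(\F_Q)$.

(i) For odd $a\leq\ell-2$, we have $L_a(E_d,T)\equiv\det(1-T\,\Fr\mid H_{\ell,a}(d))$ modulo $\ell$. In particular, $\det(-\Fr\mid H_{\ell,a}(d))=1$ if $d\in X^0(\F_Q)$.

(ii) For every odd $k$, there are odd integers $a_1,\dots,a_r\leq\ell-2$ and signs $\eta_1,\dots,\eta_r$, each congruent modulo $\ell$ to a power of $q$, such that
\[L^\flat_k(E_d,T)\equiv\prod_{i=1}^rL^\flat_{a_i}(E_d,\eta_iT)\pmod\ell.\]
\end{proposition}
\begin{proof}
Let $\overline M_k=\Sym^k(\overline V\otimes\chi_d)(\frac{k+1}2)$, which is the reduction of a lattice in $M_k$. At a place of type (I), inertia acts through a group of order prime to $\ell$, so taking invariants is exact and commutes with reduction. At a place of type (II), neither $M_k$ nor any subquotient of $\overline M_k$ has non-zero invariants. In both cases, the local factor of $M_k$ reduces to the product of the local factors of the Jordan--H\"older constituents of $\overline M_k$.

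(i) At a place of type (III), inertia acts non-trivially on $\overline V$, by the theory of the Tate curve and Definition \ref{definition-good}. As $a<\ell$, it acts on $\overline M_a$ with a single Jordan block. So the invariants commute with reduction here too, and $L_a(E_d,T)$ reduces to the $L$-function of $j_*(W_{\ell,a}\otimes\chi_d)$. We conclude by the cohomological formula for $L$-functions of $\F_\ell$-sheaves \cite[Fonctions $L$ mod $\ell^n$, Thm. 2.2]{De77}. The second assertion follows from Lemma \ref{lemma-sign} on comparing leading coefficients.

(ii) The constituents of the representation $\Sym^k\F_\ell^2$ of $\GL_2(\F_\ell)$ have the form $\Sym^a\F_\ell^2\otimes\det^b$ with $0\leq a\leq\ell-1$. The central character gives $a+2b\equiv k\pmod{\ell-1}$, so $a$ is odd and $a\leq\ell-2$. The corresponding constituent of $\overline M_k$ is
\[(W_{\ell,a}\otimes\chi_d)(c),\qquad c=\tfrac{k-a}2-b.\]
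Twisting by $\F_\ell(c)$ replaces $T$ by $Q^{-c}T$ in the Euler product. Since $\ell-1$ divides $2c$, we have $Q^{-c}=\pm1$ in $\F_\ell$.
\end{proof}

\subsection{Two criteria}

\begin{corollary}\label{corollary-central}
Let $d\in X^0(\F_Q)$, and let $\ell$ be a good prime modulo which $q$ has odd order. Assume that $\Fr$ does not have the eigenvalue $1$ on any $H_{\ell,a}(d)$. Then $L_k(E_d,1)\neq0$ for every odd $k$.
\end{corollary}
\begin{proof}
No power of $q$ is congruent to $-1$ modulo $\ell$, and all the $a_v$ are equal to $-1$. So each factor $1-a_vQ_v^{-(a+1)/2}$ is a unit at $\ell$. By Proposition \ref{proposition-congruence}(i), so is $L^\flat_a(E_d,1)$ for each odd $a\leq\ell-2$. In Proposition \ref{proposition-congruence}(ii) all the $\eta_i$ are equal to $1$. Thus $L^\flat_k(E_d,1)$ is a unit at $\ell$, and the result follows from \eqref{equation-flat}.
\end{proof}

\begin{corollary}\label{corollary-roots}
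Assume that $E$ has no multiplicative place. There is an even integer $N$, depending only on $E$ and $n$, with the following property. Let $d\in X(\F_Q)$, and let $\ell\equiv1\pmod N$ be a good prime such that $\Fr$ has no eigenvalue in $\mu_N(\F_\ell)$ on any $H_{\ell,a}(d)$. Then no $L_k(E_d,T)$ with $k$ odd vanishes at a root of unity.
\end{corollary}
\begin{proof}
Here $L_k^\flat=L_k$. Fix two distinct good primes $\ell_1,\ell_2$, and put
\[N_i=\ell_i^{\,((n+|Z|)\ell_i)!}-1,\qquad N=N_1N_2.\]
By Proposition \ref{proposition-congruence} and Lemma \ref{lemma-dimension}, the reduction of $L_k(E_d,T)$ modulo $\ell_i$ is a product of polynomials of degree at most $(n+|Z|)\ell_i$. So each of its roots has order dividing $N_i$.

Suppose that a root of unity $\zeta$ is a zero of $L_k(E_d,T)$. Then $\zeta^{N_i}$ reduces to $1$ modulo a prime above $\ell_i$, so its order is a power of $\ell_i$. This holds for $i=1,2$, hence $\zeta^N=1$. Now reduce modulo a prime above $\ell$. By Proposition \ref{proposition-congruence}, one of the elements $\pm\zeta^{-1}\in\mu_N(\F_\ell)$ is an eigenvalue of $\Fr$ on some $H_{\ell,a}(d)$, contrary to the assumption.
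\end{proof}

\section{Key computation}\label{section-monodromy}

Let $\cL$ be a finite set of good primes, and let $I$ be the set of pairs $i=(\ell,a)$ with $\ell\in\cL$ and $a\leq\ell-2$ odd.

The curves $U_d$ are the fibres of a morphism $\pi$ to $X$. Its source is the complement in $\PP^1\times X$ of a divisor which is finite \'etale over $X$, and $W_i\otimes\chi_d$ is tame along this divisor. Hence its images under $R^1\pi_!$ and $R^1\pi_*$ are lisse and commute with base change. Let $\cH_i$ be the image of the first in the second. It is a lisse orthogonal sheaf on $X$, with stalk $H_i(d)$ at $d$; this is the construction of \cite[Chap. 5]{Ka02} and \cite{Ha}. Write $H_i$ for its stalk at a base point.

\begin{theorem}\label{theorem-monodromy}
The image of $\pi_1(X_{\Fb})$ in $\prod_{i\in I}\OO(H_i)$ contains $\prod_{i\in I}\Omega(H_i)$.
\end{theorem}

\subsection{Reduction to characteristic zero} Let $Y$ be the space of $n$-tuples of distinct points of $\PP^1\setminus Z$. It maps to $X$ by $(t_1,\dots,t_n)\mapsto\prod(t-t_\nu)$, and it suffices to prove the theorem for the pullbacks of the $\cH_i$ to $Y$.

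Let $\cO$ be the ring of Witt vectors of $\Fb$. Lift the points of $Z$ to sections of $\PP^1_\cO$, with $\infty$ lifted to $\infty$. Tame covers of $\PP^1\setminus Z$ lift uniquely, and connected covers have geometrically connected lifts \cite[XIII, \S2]{SGA1}. So the $W_i$ lift, together with their pairings, and their joint geometric monodromy group is unchanged. The construction above now gives lisse sheaves $\cH_i$ on $Y_\cO$.

The scheme $Y_\cO$ is a fibre of $M_{0,|Z|+n}\to M_{0,|Z|}$. The corresponding fibre of $\overline M_{0,|Z|+n}$ is a smooth proper compactification, whose boundary is a relative divisor with normal crossings. Every finite \'etale cover of $Y_\cO$ is tame along this boundary, since the generic points of the boundary have characteristic zero. Its two geometric fibres over $\cO$ therefore have the same number of connected components \cite[XIII, 2.9]{SGA1}, \cite[4.7.1]{Ka80}. Apply this to the Galois cover cut out by the $\cH_i$. We find that the geometric monodromy groups on the two fibres agree, so we may work over $\C$.

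\subsection{Arcs and Dehn twists} Let $\Sigma=\PP^1(\C)\setminus Z$, and let $D\subset\Sigma$ be the set of $n$ points given by a base point of $Y(\C)$. Let $S\to\Sigma$ be the double cover $y^2=\prod_{t_\nu\in D}(t-t_\nu)$. By Poincar\'e duality, $H_i$ is the quotient of the anti-invariant part of $H_1(S,W_i)$ by the radical of the intersection form. Denote by
\[G\subset\prod_i\OO(H_i),\qquad\Gamma\subset\prod_i\mathrm{Sp}(W_i)\]
the images of $\pi_1(Y(\C))$ and $\pi_1(\Sigma)$, where $W_i$ now also denotes the fibre at a base point of $\Sigma$. The $W_i$ are absolutely simple and pairwise non-isomorphic $\Gamma$-modules. So the density theorem shows that
\begin{equation}\label{equation-density}
\Z[\Gamma]\longrightarrow\prod_i\End(W_i)\quad\text{is surjective.}
\end{equation}

For $x\in\prod_i\Hom(W_i,H_i)$, define $x^*\in\prod_i\Hom(H_i,W_i)$ by $(xw,h)=(w,x^*h)$. The form on $W_i$ is alternating and that on $H_i$ is symmetric, so $x^*y=1$ implies $y^*x=-1$. If $x^*x=0$, put
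\[\tau_x=1+xx^*.\]
This is an isometry of odd order, and $g\tau_xg^{-1}=\tau_{gx}$ for every isometry $g$.

By an \emph{arc} we mean an embedded closed interval in $\Sigma$ which meets $D$ exactly in its two endpoints. Its preimage in $S$ is a simple closed curve. Choose an orientation of this curve, and a path from the base point of $\Sigma$ to the arc. The path trivializes every $W_i$ along the curve, so we obtain an element $x\in\prod_i\Hom(W_i,H_i)$, called a \emph{class} of the arc. The other classes of the arc are the $\pm x\gamma$ with $\gamma\in\Gamma$, and they all give the same $\tau_x$. We use the same letter for an arc and for a chosen class.

\begin{lemma}\label{lemma-arcs}
Let $x,y$ be arcs.

(i) We have $x^*x=0$ and $\tau_x\in G$.

(ii) If $x$ and $y$ are disjoint, then $x^*y=0$.

(iii) If they meet only in one common endpoint, then $x^*y$ is, up to sign, the element of $\Gamma$ which compares the two trivializations at that point.
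\end{lemma}
\begin{proof}
A simple closed curve can be pushed off itself. The preimages of $x$ and $y$ are disjoint in (ii), and meet transversally in one point in (iii). This gives the intersection formulae.

Consider the loop in $Y(\C)$ along which the endpoints of $x$ make a full turn around each other, inside a thin neighbourhood of $x$. It acts on $S$ by the square of the Dehn twist along the preimage of $x$. By the Picard--Lefschetz formula it acts on the $H_i$ as $\tau_x^{\pm2}$. Since $\tau_x$ has odd order, it lies in $G$.
\end{proof}

\begin{proposition}\label{proposition-Eichler}
Let $e,y$ be disjoint arcs with fixed classes, and let $\gamma\in\Gamma$. For one of the two elements $y'=\pm y\gamma$, the group $G$ contains
\begin{equation}\label{equation-Eichler}
u(y')=1-2\big(e\,y'^*+y'e^*\big)+4ee^*.
\end{equation}
\end{proposition}
\begin{proof}
Let $z$ be an arc joining an endpoint of $e$ to an endpoint of $y$, and otherwise disjoint from both. By Lemma \ref{lemma-arcs}(iii) we may choose its class so that $z^*e=1$. Then $z^*y$ is, up to sign, the parallel transport along $z$, written in the trivializations fixed on $y$ and $e$.

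We claim that $z$ can be chosen so that $z^*y=\pm\gamma^{-1}$. Let $D'$ be $D$ with the endpoints of $e$ removed. Take a loop $\beta$ in $\Sigma\setminus(y\cup D')$ based on $e$. Shrink $e$ into a small disc, carry the disc once along $\beta$, and expand $e$ again. This extends to an isotopy of $\Sigma$ which fixes $y\cup D'$, and ends in a homeomorphism $\phi$ which is the identity on $e$. The arc $\phi(z)$ has the same properties as $z$. As a path in $\Sigma$, it is homotopic to the composite of $z$ and $\beta$. So the parallel transport has been multiplied by the monodromy of $\beta$. Since $\pi_1(\Sigma\setminus(y\cup D'))\to\pi_1(\Sigma)$ is surjective, the claim follows.

We now have $z^*e=z^*y'=1$ with $y'=\pm y\gamma$. Thus $e^*z=-1$, and
\begin{equation}\label{equation-rotation}
\tau_e\tau_z\,e=z,\qquad\tau_e\tau_z\,z=z-e.
\end{equation}
Hence $s=(\tau_e\tau_z)^3\in G$ satisfies $se=-e$. On the other hand $e^*(y'-e)=z^*(y'-e)=0$, so $s$ fixes $y'-e$. It follows that $sy'=y'-2e$, and therefore $G$ contains
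\[s\tau_{y'}s^{-1}\tau_{y'}^{-1}=\tau_{y'-2e}\tau_{y'}^{-1}=1+(y'-2e)(y'-2e)^*-y'y'^*.\]
This is \eqref{equation-Eichler}.
\end{proof}

\subsection{Proof of Theorem \ref{theorem-monodromy}}
We are free to choose the base configuration $D$. Take a connected graph $\cG'\subset\Sigma$ with $n-2$ vertices and no loops, such that each component of its complement in $\PP^1(\C)$ is a disc containing exactly one point of $Z$. For instance, join two vertices by $|Z|$ edges and attach the remaining vertices as leaves. Inside one of the discs, attach to a vertex of $\cG'$ a path made of an edge $f$ followed by an edge $e$. Let $\cG$ be the resulting graph and $D$ be its set of vertices. All edges of $\cG$ are arcs, and $e$ is disjoint from $\cG'$. Choose classes with $f^*e=1$.

The surface $S$ retracts onto the preimage of $\cG$. In the anti-invariant part of the cellular chain complex of this preimage, the vertices contribute nothing and each edge of $\cG$ contributes one copy of $W_i$. Hence
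\[H_i=eW_i+fW_i+\sum_yyW_i,\]
where $y$ runs over the edges of $\cG'$. Put $A_i=eW_i$. This is a totally isotropic subspace of dimension $\dim W_i$, in perfect duality with $fW_i$. By Lemma \ref{lemma-dimension} we have $\dim H_i\geq4\dim A_i\geq8$, so $A_i^\perp\neq A_i$. Since $A_i^\perp=\ker e^*$, since $e^*f=-1$, and since $e^*$ kills $e$ and every $y$, we obtain
\begin{equation}\label{equation-perp}
A_i^\perp=A_i+\sum_yyW_i.
\end{equation}

Identify $H_i/A_i^\perp$ with $W_i$ by means of $e^*$. The element $u(y')$ of \eqref{equation-Eichler} lies in $U=\prod_iU(A_i)$, and $\theta(u(y'))$ is the image of $-2y'$ in $\prod_i\Hom(W_i,A_i^\perp/A_i)$. Now $\theta(G\cap U)$ is an additive group of odd order. By Proposition \ref{proposition-Eichler} it contains the image of $y\gamma$ for every edge $y$ of $\cG'$ and every $\gamma\in\Gamma$. By \eqref{equation-density} it contains the image of $y\cdot\prod_i\End(W_i)$. By \eqref{equation-perp} it is therefore all of $\prod_i\Hom(W_i,A_i^\perp/A_i)$.

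Finally, $\tau_e\tau_f\in G$ carries $A_i$ to $fW_i$, as in \eqref{equation-rotation}. Both assumptions of Lemma \ref{lemma-generation} hold, and the theorem follows. \qed

\section{Main results}\label{section-main}

We first check that Theorem \ref{theorem-main}(i) concerns a positive proportion of all twists.

\begin{lemma}\label{lemma-density}
Let $m\leq m_E$ be the number of multiplicative places of $E$ over $\F_Q(t)$. Then $|X^0(\F_Q)|=(2^{-m}+o(1))Q^{n+1}$.
\end{lemma}
\begin{proof}
The curves $E$ and $E_d$ have the same multiplicative places. At such a place $v$, twisting multiplies $a_v$ by the quadratic character of $\F_Q$ evaluated at the norm of $d(v)$, where $d(\infty)$ means the leading coefficient. Over $\Fb$, a non-empty product of these norms is a product of pairwise non-proportional linear forms in $d$, so it is not a constant times a square. By the Lang--Weil estimate, the associated character sum over $X(\F_Q)$ is $O(Q^{n+1/2})$. Hence the $m$ signs are jointly equidistributed.
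\end{proof}

\begin{proposition}\label{proposition-sieve}
Let $N\geq1$, and assume either that $N=1$ or that $E$ has no multiplicative place. Let $\cL$ be a finite set of good primes $\ell\geq4N$ with $\ell\equiv1\pmod N$. Let $B(Q)$ be the set of $d\in X^0(\F_Q)$ such that, for every $\ell\in\cL$, there is an $a$ for which $\Fr$ has an eigenvalue in $\mu_N(\F_\ell)$ on $H_{\ell,a}(d)$. Then
\[\limsup_{Q\to\infty}\frac{|B(Q)|}{Q^{n+1}}\leq\big(1-\exp(-2N)\big)^{|\cL|}.\]
\end{proposition}
\begin{proof}
Keep the notation of \S\ref{section-monodromy}. Let $\mathcal B$ be the set of $g\in\prod_i\OO(H_i)$ such that
\begin{enumerate}
\item[(a)] $\det(-g_i)=1$ for all $i\in I$;
\item[(b)] for every $\ell\in\cL$, some $g_{\ell,a}$ has an eigenvalue in $\mu_N(\F_\ell)$.
\end{enumerate}
This set is stable under conjugation. By Proposition \ref{proposition-congruence}(i), it contains the Frobenius class of every $d\in B(Q)$.

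Consider a coset of $\prod_i\Omega(H_i)$. Condition (a) holds either nowhere or everywhere on it; suppose the latter. For the uniform measure on the coset, the components $g_i$ are independent. Each $g_{\ell,a}$ has an eigenvalue in $\mu_N(\F_\ell)$ with probability at most $2N/\ell$, by Proposition \ref{proposition-eigenvalue} and Lemma \ref{lemma-dimension}. For a given $\ell$, the probability that this happens for no $a$ is thus at least
\[(1-2N/\ell)^{(\ell-1)/2}\geq\exp(-2N).\]
Here we used that $1-x\geq\exp(-2x)$ for $0\leq x\leq1/2$. So $\mathcal B$ has density at most $(1-\exp(-2N))^{|\cL|}$ in every coset of $\prod_i\Omega(H_i)$.

By Theorem \ref{theorem-monodromy}, the same bound holds in every coset of the geometric monodromy group. By the Chebotarev theorem \cite[Thm. 9.7.13]{KS}, the Frobenius classes of the points of $X(\F_Q)$ are equidistributed in one such coset, with an error $O_\cL(Q^{-1/2})$. The result follows.
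\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
(i) There are infinitely many primes modulo which $q$ has odd order. Indeed, the integers $(q^r-1)/(q-1)$, for $r$ an odd prime, are pairwise coprime, and their prime factors have this property. Let $\cL$ be a finite set of good primes of this kind, and take $N=1$. By Corollary \ref{corollary-central}, any $d\in X^0(\F_Q)$ with $L_k(E_d,1)=0$ for some odd $k$ lies in $B(Q)$. By Proposition \ref{proposition-sieve}, the upper density of such $d$ is at most $(1-\exp(-2))^{|\cL|}$. Since $|\cL|$ may be arbitrarily large, this density is zero.

(ii) Here $X^0(\F_Q)=X(\F_Q)$. Let $N$ be given by Corollary \ref{corollary-roots}; it does not depend on $Q$, $d$ or $k$. There are infinitely many good primes $\ell\geq4N$ congruent to $1$ modulo $N$. If $\cL$ is a finite set of them, every exceptional $d$ lies in $B(Q)$, and we conclude in the same way.
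\end{proof}

\begin{remark}\label{remark-split}
If $E_d$ has an odd number of split multiplicative places, then $L_k(E_d,1)=0$ for every odd $k$, by Lemma \ref{lemma-sign}. So when $m_E\leq1$, Theorem \ref{theorem-main}(i) covers almost all the twists of sign $+1$. When the number of split places is even and positive, we expect the same conclusion, but our argument does not give it. The reason is that for $k=\ell-2$, the factor of a split place in \eqref{equation-flat} vanishes modulo $\ell$ at $T=1$, for every $\ell$ as in Corollary \ref{corollary-central}.
\end{remark}

\section{Application}\label{section-application}

Write a point of $\cA_{d,m}$ as $(x_1,\dots,x_m)$, with all the $x_i$ in the same fibre. Let $\ell\neq p$ be any prime. Corollary \ref{corollary-intro} follows from Theorem \ref{theorem-main} and the next result.

\begin{theorem}\label{theorem-Tate}
Let $d\in X(\F_Q)$ and $r\geq1$. Assume that no $L_k(E_d,T)$ with $k$ odd vanishes at an $r$-th root of unity. Then for all $m$ and $c$, the subspace of $H^{2c}(\cA_{d,m,\Fb},\Q_\ell(c))$ fixed by $\Fr^r$ is spanned by products of the classes of the divisors $\{x_i=0\}$ and $\{x_i=x_{i'}\}$.
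\end{theorem}
\begin{proof}
Put $V_d=V\otimes\chi_d$ and $\overline U=U_{d,\Fb}$. The higher direct images of $\Q_\ell$ under $\cA_{d,m}\to U_d$ are the sheaves $R^b=\wedge^b(V_d^{\oplus m})$. Since $U_d$ is affine, the Leray spectral sequence gives an exact sequence
\[0\to H^1(\overline U,R^{2c-1}(c))\to H^{2c}(\cA_{d,m,\Fb},\Q_\ell(c))\to H^0(\overline U,R^{2c}(c))\to0.\]
Decomposing $R^{2c-1}$ as a representation of $\GL_2$, we see that $R^{2c-1}(c)$ is a direct sum of sheaves $M_k$ with $k$ odd. By assumption, $\Fr^r$ does not have the eigenvalue $1$ on $H^1(\PP^1_{\Fb},j_*M_k)$. The quotient of $H^1(\overline U,M_k)$ by this subspace embeds in the sum, over the missing points $z$, of the spaces $(M_k)_{I_z}(-1)$. As $M_k$ is pure of weight $-1$, these have weights at least $1$, by the dual of \cite[Lem. 1.8.1]{De80}. Hence the classes fixed by $\Fr^r$ inject into $H^0(\overline U,R^{2c}(c))$.

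The geometric monodromy group of $V_d$ is Zariski dense in $\SL_2$ \cite[Lem. 3.5.5]{De80}. By the first fundamental theorem of invariant theory, the algebra of $\SL_2$-invariants in $\wedge^\bullet(V_d^{\oplus m})$ is generated in degree $2$. In that degree it is spanned by the classes of the divisors in the statement. Products of these classes are fixed by $\Fr$, and their images span $H^0(\overline U,R^{2c}(c))$. The theorem follows.
\end{proof}

\end{document}
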